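\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\SL}{SL}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The exact rate of overconvergence of the Eisenstein family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$. We determine the exact rate of overconvergence of Coleman's function $E^*_\kappa/V(E^*_\kappa)$ for every weight $\kappa\neq1$ in the identity component of weight space. For $v(w(\kappa))<1$ the rate is $\frac{p-1}{p(p+1)}v(w(\kappa))$, and we compute the reduction of the function at that radius. For the other weights the rate is given by a formula in binomial coefficients. In particular we prove a conjecture of Advocaat, and we replace the constant in the theorem of Advocaat, Kiming and Wiese by the optimal one.
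\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p\ge5$. Let $v$ be the valuation of $\C_p$ with $v(p)=1$, let $\OO$ be its ring of integers, and let $\F$ be the residue field. The valuation of a $q$-series is the infimum of the valuations of its coefficients. We write $\ds(n)$ for the sum of the base $p$ digits of $n$, and we put
\[
E=E_{p-1},\qquad \sigma=\frac1{p+1},\qquad d_p=\frac{p-1}{p(p+1)},\qquad N=p(p+1).
\]
Here $E_k$ is the level one Eisenstein series with constant term $1$. As usual $V(\sum a_nq^n)=\sum a_nq^{pn}$ and $U(\sum a_nq^n)=\sum a_{pn}q^n$.

A \emph{weight} is a continuous character $\kappa:\Z_p^\times\to\C_p^\times$ that is trivial on $\mu_{p-1}$. It is determined by $w(\kappa)=\kappa(1+p)-1$, which can be any element of positive valuation. There is a series $\mathbf E(w)\in1+wq\Z_p[[w,q]]$, the Eisenstein family \cite{CM}, whose value at $w(\kappa)$ for $\kappa\ne1$ is
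\[
E^*_\kappa=1+\frac2{\zeta^*(\kappa)}\sum_{n\ge1}\Big(\sum_{d\mid n,\ p\nmid d}\kappa(d)d^{-1}\Big)q^n ,
\]
where $\zeta^*$ is the $p$-adic zeta function. We study $F_\kappa=E^*_\kappa/V(E^*_\kappa)$.

Let $M_i$ be the module of level one modular forms of weight $i(p-1)$ over $\Z_p$. Fix splittings $M_i=EM_{i-1}\oplus B_i$ as in \cite[\S3.1]{AKW}, with $B_0=\Z_p$. Every $f\in\C_p[[q]]$ has a unique formal Katz expansion $f=\sum_{i\ge0}\beta_i(f)E^{-i}$ with $\beta_i(f)\in B_i\otimes\C_p$ (see \S2). For $s\ge0$ put
\[
v_s(f)=\inf_i\big(v(\beta_i(f))-si\big).
\]
The condition $v_s(f)\ge0$ is written $f\in M_0(O,\ge s)$ in \cite{AKW,KR1}. We call $f$ \emph{$s$-overconvergent} if $v(\beta_i(f))-si\to\infty$. For rational $s<1$ this says that $f$ is analytic on the affinoid $v(E)\le s$. Finally, define $b_{ij}\in B_i$ by
\[
\mathbf F:=\mathbf E/V(\mathbf E)=\sum_{i,j\ge0}b_{ij}w^jE^{-i}.
\]

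\subsection*{Previous results}
The problem of how far $F_\kappa$ overconverges goes back to Coleman and Mazur \cite[p.~43]{CM} and Coleman \cite{Col}. Its analogue for $p=2,3$ is central to the work of Buzzard--Kilford \cite{BK} and Roe \cite{Roe}. For $p\ge5$ the best results known to me are the following.

\begin{enumerate}
\item Advocaat, Kiming and Wiese \cite[Theorems A and B]{AKW} proved that $v(b_{ij})\ge c_pi-j$, and that $v_s(F_\kappa)\ge0$ for $s=c_p\min\{1,v(w(\kappa))\}$, where
\[
c_p=\frac23\Big(1-\frac p{(p-1)^2}\Big)\frac1{p+1}.
\]
For $p=5,7$ they improved $c_p$ to $(1-\frac p{(p-1)^2})d_p$. For these two primes they also reached $s=d_p$ at the classical weights $k\in(p-1)\Z_{>0}$.
\item For $k\in(p-1)\Z_{>0}$, Kiming and Rustom \cite[Theorem A]{KR2} reached $s=\frac{2+v(k)}{3+v(k)}\sigma$. In \cite{KR1} they reached $s=\frac23\sigma$ for all positive integer weights $k$. They also reached $s=\sigma$ when $\ds(k)<p-1$, under a condition on $p$ that they verified for $p\le97$.
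\item On the basis of computations, Advocaat \cite[Conjecture 1]{Adv} conjectured that $v(b_{ij})\ge d_pi-j$.
\end{enumerate}

\subsection*{New results}
The first theorem proves Advocaat's conjecture and shows that it is sharp for every $p\geq5$.

\begin{thmx}\label{A}
For all $i,j\ge0$ we have $v(b_{ij})\ge d_pi-j$. For $(i,j)=\big(N\frac{p^m-1}{p-1},\,p^m-1\big)$ with $m\ge0$, both sides are equal to $0$.
\end{thmx}

The second theorem gives the exact rate at every single weight. The weights with $v(w(\kappa))\ge1$ are the characters $\kappa_k(x)=\exp(k\log x)$ with $k\in\OO$, where $\log$ vanishes on $\mu_{p-1}$. For these we write $E^*_k$ and $F_k$, with $E_0^*=F_0=1$. Define
\begin{equation}\label{theta}
\theta_k=\max\Big\{0,\ \sup_{l\ge1}\frac{1-v\binom k{(p-1)l}}{pl}\Big\},\qquad
\rho(\kappa)=\begin{cases}d_p\,v(w(\kappa))&\text{if }v(w(\kappa))<1,\\[3pt]
\dfrac{1-\theta_k}{p+1}&\text{if }\kappa=\kappa_k .\end{cases}
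\end{equation}

\begin{thmx}\label{B}
Let $\kappa\ne1$ be a weight. Then $\rho(\kappa)\ge d_p\min\{1,v(w(\kappa))\}$, and
\[
v(\beta_i(F_\kappa))\ge\rho(\kappa)\,i\qquad\text{for all }i\geq 0.
\]
Moreover, $F_\kappa$ is $s$-overconvergent if and only if $s<\rho(\kappa)$.
\end{thmx}

For $0\ne k\in\Z_p$, Lucas' theorem makes the rate explicit. If $k$ is a positive integer with $\ds(k)<p-1$, then $\rho(\kappa_k)=\sigma$. Otherwise
\[
\rho(\kappa_k)=\frac1{p+1}\Big(1-\frac{p-1}{p\,k^\flat}\Big),
\]
where $k^\flat$ is the least positive multiple of $p-1$ each of whose base $p$ digits is at most the corresponding digit of $k$. In particular $\rho(\kappa_k)\ge(1-p^{-1-v(k)})\sigma$, and the conditional result quoted in (2) holds for all $p\ge5$.

The last section of \cite{AKW} raises the problem of identifying the reduction of $F_\kappa$ at the optimal radius. The third theorem does this for all $p\ge5$. Put
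\[
Y=E_{p+1}^{\,p-1}/E^{\,p+1},
\]
and write $f\equiv_sg$ if $v(\beta_i(f-g))>si$ for all $i$.

\begin{thmx}\label{C}
Suppose that $w=w(\kappa)$ has $v(w)<1$, and let $s=d_pv(w)$. Then
\[
F_\kappa\equiv_s\sum_{m\ge0}\big(w^{p-1}Y^p\big)^{(p^m-1)/(p-1)} .
\]
We have $v(\beta_i(F_\kappa))=si$ exactly when $i=N\frac{p^m-1}{p-1}$ for some $m\ge0$.
\end{thmx}

For example, if $p=5$ and $v(w)=\frac14$, then $v(\beta_{30}(F_\kappa))=1$. This matches the computation in \cite[\S4.1]{AKW} that the coefficient of the tenth power of the Hauptmodul has valuation $1$.

\subsection*{Method}
The constant $c_p$ contains two losses. One comes from the denominator $p$ in the operator $U$, and the other from interpolating between integer weights. We avoid the second by treating all $k\in\OO$ directly. For the first we use
\[
F_k^{-1}=\frac1p\sum_{\zeta^p=1}\frac{E_k^*(\zeta q)}{E_k^*(q)}
\]
and compute the cancellation in this sum. The key point is that the modular equation of $E^{1/(p-1)}$ is an additive polynomial modulo $p$.

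Several ideas are borrowed. Comparing $E^*_k$ with a power of $E$, and playing congruences of $q$-expansions against bounds at the edge of the region, come from \cite{KR1,KR2}. The relevance of digit sums was found in \cite{KR1}. Section 3 uses Kummer congruences in the same spirit as \cite{ACW}. Rescaling and reducing $F_\kappa$ is an idea of \cite{BK}.

\section{Katz expansions}

The module $B_i$ has a basis of forms $g=q^a+\cdots$, one for each $a$ with $\operatorname{rk}M_{i-1}\le a<\operatorname{rk}M_i$. So the series $gE^{-i}$ form a unitriangular system over $\Z_p$. This gives the existence and uniqueness of formal Katz expansions, which converge $q$-adically. It also shows that $v_0(f)=v(f)$, and that each $\beta_i(f)$ depends linearly on finitely many coefficients of $f$. If $g\in M_n$, then $\beta_i(gE^{-n})=0$ for $i>n$, so $v_s(gE^{-n})\ge v(g)-sn$. Hence
\[
v_s(f+g)\ge\min\{v_s(f),v_s(g)\},\qquad v_s(fg)\ge v_s(f)+v_s(g).
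\]
Thus $\A_s=\{f:v_s(f)\ge0\}$ is a ring. In the same way, $\{f:f\equiv_s0\}$ is an ideal of $\A_s$.

All infinite sums below converge coefficient by coefficient. Bounds $v_s\ge c$ and congruences $\equiv_s$ pass to such limits. In particular, the binomial series shows that
\begin{equation}\label{unit}
f\in\A_s,\quad f(0)=1,\quad a\in\Z_p\quad\Longrightarrow\quad f^a\in\A_s .
\end{equation}
By definition $v_s(f)$ is non-increasing in $s$, and
\begin{equation}\label{concave}
v_s(f)\ge\theta\,v(f)+(1-\theta)\,v_\sigma(f)\qquad\text{for }s=(1-\theta)\sigma,\ 0<\theta<1 .
\end{equation}

We use three published results.

\smallskip\noindent\emph{Integrality of $V$ and $pU$.} Let $O$ be the ring of integers of a finite extension of $\mathbb Q_p$. For $r\in O$, let $M_0(O,r)$ be the set of $v(r)$-overconvergent $f\in O[[q]]$ with $v_{v(r)}(f)\ge0$. If $v(r)<\sigma$, then $V$ maps $M_0(O,r^p)$ into $M_0(O,r)$, and $pU$ maps $M_0(O,r)$ into $M_0(O,r^p)$. See \cite[Theorem 3.3, Lemma 3.11.4]{Katz}, and \cite[\S3.1]{KR1} for level one. Apply this to multiples of the series $gE^{-i}$, let $v(r)\to\sigma$, and sum. We get, for all $f$,
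\begin{equation}\label{UV}
v_\sigma(Vf)\ge v_{p\sigma}(f),\qquad v_{p\sigma}(pUf)\ge v_\sigma(f),\qquad v_\sigma(\Tr f)\ge v_\sigma(f).
\end{equation}
Here $\Tr f=pVUf=\sum_\zeta f^\zeta$, where $f^\zeta(q)=f(\zeta q)$. Throughout, $\zeta$ runs over $\mu_p$.

\smallskip\noindent\emph{The Coleman--Wan theorem} \cite[Lemma 2.1]{Wan}. The function $t:=V(E)/E$ lies in $M_0(O,r)$ whenever $v(r)<\sigma$. Thus $t\in\A_\sigma$.

\smallskip\noindent\emph{Forms modulo $p$} \cite[\S3]{SD}. The ring of level one forms over $\Z_p$ is $\Z_p[E_4,E_6]$. As $q$-series, $E\equiv1$ and $E_{p+1}\equiv E_2\pmod p$. As a polynomial in $E_4,E_6$ over $\F$, the form $E$ is squarefree and prime to $E_{p+1}$.

\smallskip
Call $\xi\in\F^2\setminus\{0\}$ \emph{supersingular} if this polynomial $E$ vanishes at $\xi$. Then $E_{p+1}(\xi)\ne0$. Also, a nonzero element of $B_i\otimes\F$ is not divisible by $E$, so it is nonzero at some supersingular $\xi$.

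Let $s>0$ be rational. Choose $\pi\in\OO$ with $v(\pi)=s$, and a supersingular $\xi$. Define
\[
\red:\A_s\to\F[[X]],\qquad \red(f)=\sum_i\overline{\pi^{-i}\beta_i(f)}(\xi)\,X^i .
\]
For $g\in M_n\otimes\OO$ we have $\red(\pi^ngE^{-n})=\bar g(\xi)X^n$, because $s>0$ and $E(\xi)=0$. Therefore $\red$ is a ring homomorphism. It has the following properties.
\begin{itemize}
\item It kills every $f\equiv_s0$.
\item If $f\in\A_s$ is $s$-overconvergent, then $\red(f)$ is a polynomial.
\item If $c\in\OO$ and $v(c)\ge sNl$, then $cY^{pl}\in\A_s$, and $\red(cY^{pl})$ is a scalar multiple of $X^{Nl}$. It is nonzero exactly when $v(c)=sNl$.
\end{itemize}

\section{Comparison with a power of $E$}

Put $A=E^{1/(p-1)}\in1+pq\Z_p[[q]]$. For $k\in\OO$ put $A^k=\exp(k\log A)$ and $e_k=E_k^*/A^k$.

\begin{lem}\label{kummer}
For every $k\in\OO$ we have $v_\sigma(e_k-1)\ge\frac{17}{15}$.
\end{lem}

\begin{proof}
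Write $k=(p-1)n$ and $e(n)=e_k$. Let $\mathcal D$ be the ring of series $\sum_jc_j(pn)^j/j!$ with $c_j\in\Z_p[[q]]$. It contains $E^{-n}$. It also contains $w=(1+p)^{(p-1)n}-1$, which has no constant term, and hence it contains $\mathbf E(w)$. So $e\in\mathcal D$.

Let $Df(n)=f(n+1)-f(n)$. We have $D\mathcal D\subset p\mathcal D$, since the numbers $p^a/a!$ for $a\ge1$ lie in $p\Z_p$ and tend to $0$. Thus $v(D^je(m))\ge j$ for all integers $m,j\ge0$. Newton's formula
\begin{equation}\label{newton}
e(n)=\sum_{j\ge0}\binom{n-m}jD^je(m)
\end{equation}
holds for all $n\in\OO$. Indeed $j-v(j!)\to\infty$, so both sides are analytic on the closed unit disc, and they agree at all integers $n\ge m$. Note that $v\binom{n-m}j\ge-v(j!)\ge-j/(p-1)$.

For $m\ge1$ and $K=m(p-1)$ we have $E_K\equiv1\pmod p$ and
\[
E^*_K-E_K=\frac{p^{K-1}}{1-p^{K-1}}(E_K-VE_K)\equiv0\pmod{p^K}.
\]
So $e(m)\equiv E_K/E^m\pmod {p^K}$. This gives $e(1)\equiv1\pmod{p^{p-1}}$ and
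\begin{equation}\label{small}
v(\beta_i(e(m)))\ge m(p-1)\qquad\text{for }i>m\geq1 .
\end{equation}

First take $m=0$ in \eqref{newton}. We have $e(0)=1$, $v(De(0))\ge p-1$, and $j-v(j!)\ge2$ for $j\ge2$. Hence $v(e_k-1)\ge2$. So $v(\beta_i(e_k-1))-\sigma i\ge\frac32$ for $i\le3$.

For $i\ge4$ take $m=\lceil i/p\rceil$, so that $m(p-1)\ge i-m$. If $j<i-m$, then \eqref{small} gives $v(\beta_i(D^je(m)))\ge i-m$. Hence $v(\beta_i(D^je(m)))\ge\max\{j,i-m\}$ for all $j$. Now \eqref{newton} yields
\[
v(\beta_i(e_k))\ge\frac{p-2}{p-1}(i-m)\ge\frac{p-2}p(i-1)\ge\frac35(i-1).
\]
Finally $\sigma\le\frac16$, and $\frac35(i-1)-\frac i6\ge\frac{17}{15}$ for $i\ge4$.
\end{proof}

\section{The modular equation}

Let $R=\A_\sigma\cap\Z_p[[q]]$. Then $pR=\{f\in\Z_p[[q]]:v_\sigma(f)\ge1\}$. By \eqref{unit}, both $t=V(E)/E$ and $H:=A/V(A)=t^{-1/(p-1)}$ are units of $R$. Put $\tau=p^{p-1}t$ and
\[
\Phi(T)=(T-V\tau)\prod_\zeta(T-1/t^\zeta).
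\]

\begin{lem}\label{modeq}
We have $v_{p\sigma}(\tau)\ge0$, $V\tau\in R$ and $\Phi\in R[T]$. There are $\alpha,\gamma\in R$ with $v_\sigma(\alpha)>0$ such that
\[
\Phi(T)\equiv T(T-1)^p+\alpha(T-1)+\gamma\pmod{pR[T]} .
\]
\end{lem}

\begin{proof}
Put $T_\zeta=E(\zeta q^{1/p})/E(q)$. Define $a_i,\psi_i\in\Z_p[[q]]$ by
\[
\prod_\zeta(S+1-T_\zeta)=\sum_{i=0}^pa_iS^{p-i},\qquad
(S+1-\tau)\prod_\zeta(S+1-T_\zeta)=\sum_{i=0}^{p+1}\psi_iS^{p+1-i}.
\]
Then $\psi_i=a_i+(1-\tau)a_{i-1}$ for $i\geq1$, where $a_{p+1}=0$. The group $\SL_2(\Z)$, acting in weight $p-1$, permutes the $p+1$ functions $E(\zeta q^{1/p})$ and $p^{p-1}E(q^p)$. So $E^i\psi_i\in M_i$, and hence $\beta_j(\psi_i)=0$ for $j>i$.

The series $(1-T_\zeta)/p$ are integral, and they are congruent to one another modulo the maximal ideal of $\Z_p[\mu_p]$. Since $p\mid\binom pi$ for $0<i<p$, we get
\[
v(a_i)\ge i+1\quad(0<i<p),\qquad v(a_p)\ge p .
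\]
Since $t\equiv1\pmod p$, we also have
\begin{equation}\label{rec}
\psi_i\equiv a_i+(1-p^{p-1})a_{i-1}\pmod{p^p\Z_p[[q]]}.
\end{equation}
By induction on $i$, this gives $v(\beta_j(a_i))\ge p$ for $j>i$. Combining the two bounds,
\[
v(\beta_j(a_i))\ge j+1\qquad(1\le i\le p-1,\ 0\le j\le p-1).
\]
Insert this in \eqref{rec}, and recall that $\beta_j(\psi_i)=0$ for $j>i$. We obtain
\[
v_{p\sigma}(\psi_1-1)\ge1,\qquad v_{p\sigma}(\psi_i)\ge1\quad(2\le i\le p-1).
\]
Both $\psi_p$ and $\psi_{p+1}$ are divisible by $p^p$. So $v_{p\sigma}(\psi_p)\ge p-p^2\sigma>0$ and $v_{p\sigma}(\psi_{p+1})\ge0$.

Now $\Phi(T)=\sum_iV(\psi_i)(T-1)^{p+1-i}$. By \eqref{UV}, the assertions on $\Phi$ hold with $\alpha=V\psi_p$ and $\gamma=V\psi_{p+1}$. Finally $\tau=p+1-\psi_1-pU(1/t)$, so \eqref{UV} gives $v_{p\sigma}(\tau)\ge0$ and $V\tau\in R$.
\end{proof}

Put
\[
z_\zeta=\frac{A^\zeta}A-1=\frac{H^\zeta}H-1,\qquad W(z)=\prod_\zeta(z-z_\zeta),\qquad b=-\prod_{\zeta\ne1}z_\zeta=-W'(0).
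\]
The $z_\zeta$ have constant term $0$, and $z_1=0$. They are distinct, because the coefficient of $q$ in $A$ is nonzero. They are divisible by $p(\zeta-1)$, so $v(z_\zeta)\ge p/(p-1)$ and $v(b)\geq p$. For a series $g$ and $j\ge0$ put
\[
P_j(g)=\sum_\zeta z_\zeta^j\,g^\zeta=\sum_{i=0}^j(-1)^{j-i}\binom jiH^{-i}\Tr(H^ig).
\]
The two expressions show, respectively, that
\begin{equation}\label{Pj}
v(P_j(g))\ge\frac{pj}{p-1}+v(g),\qquad v_\sigma(P_j(g))\ge v_\sigma(g).
\end{equation}
In particular the power sums $P_j(1)$ lie in $R$. As $W$ has only $p-1$ nonzero roots, Newton's identities give $W\in R[z]$, and so $b\in R$.

\begin{prop}\label{additive}
We have $W(z)\equiv z^p-bz\pmod{pR[z]}$. Also $b\equiv b_0\pmod{pR}$, where
\[
b_0=tV(\tau)=p^{p-1}E(q^{p^2})/E(q).
\]
\end{prop}

\begin{proof}
Let $G(Z)=Z\Phi(Z^{p-1})$. By Lemma \ref{modeq},
\[
G(Z)\equiv Z^{p^2}+(\alpha-1)Z^p+(\gamma-\alpha)Z\pmod{pR[Z]},
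\]
so $G$ is additive modulo $p$. Since $(H^\zeta)^{p-1}=1/t^\zeta$, we have $G(H^\zeta)=0$. So $G(H+Hz)$ vanishes at every $z_\zeta$, and is therefore divisible by the monic polynomial $W$ in $R[z]$. Modulo $pR[z]$,
\[
G(H+Hz)\equiv G(H)+G(Hz)=G(Hz)=\frac Ht\,(z^p-b_0z)\,C(z),
\]
where $C(z)=\prod_\zeta(z^{p-1}/t-1/t^\zeta)$. We have $C\in R[z]$ because $\Phi(T)/(T-V\tau)\in R[T]$.

The norm of $C$ from $R[z]/(W)$ to $R$ is $\prod_\zeta C(z_\zeta)$. Its constant term as a $q$-series is $-1$, so it is a unit of $R$ by \eqref{unit}. Hence $C$ is invertible modulo $W$, and $W$ divides $z^p-b_0z$ in $(R/pR)[z]$. Both are monic of degree $p$, so they are equal in that ring. Comparing the coefficients of $z$ gives $b\equiv b_0$.
\end{proof}

For $j\ge1$ put
\[
\varepsilon_j=\begin{cases}P_j(1)-(p-1)b^{j/(p-1)}&\text{if }(p-1)\mid j,\\ P_j(1)&\text{otherwise.}\end{cases}
\]
This is the difference between the $j$th power sums of the roots of $W$ and of $z^p-bz$. Power sums are polynomials over $\Z$ in the coefficients. So \eqref{Pj} and Proposition \ref{additive} give
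\begin{equation}\label{eps}
v(\varepsilon_j)\ge\frac{pj}{p-1},\qquad v_\sigma(\varepsilon_j)\ge1 .
\end{equation}

\begin{lem}\label{lead}
Let $0<\theta<1$ and $s=(1-\theta)\sigma$. Then $v_s(p^pY^p)\ge p\theta$ and $v_s(b+p^pY^p)>p\theta$. For $s=\sigma$ and any supersingular $\xi$, the coefficient of $X^N$ in $\red(b)$ is nonzero.
\end{lem}

\begin{proof}
Write $A=1+pa$, and let $\vartheta=q\,d/dq$. For $\zeta\ne1$ we have $z_\zeta/(p(\zeta-1))\equiv\vartheta a$ modulo $\zeta-1$. Since $\prod_{\zeta\ne1}(\zeta-1)=p$, it follows that $b/p^p\equiv-(\vartheta a)^{p-1}\pmod p$.

By the von Staudt--Clausen theorem, $a$ is congruent modulo $p$ to an element of $\Z_p^\times$ times $\sum_n\sum_{d\mid n}d^{p-2}q^n$. So, modulo $p$ and up to a factor in $\mathbb F_p^\times$, the series $\vartheta a$ is
\[
-24\sum_{p\nmid n}\sum_{d\mid n}d\,q^n\equiv E_2-VE_2\equiv E_{p+1}-E_{p+1}^p .
\]
As $Y\equiv E_{p+1}^{p-1}\pmod p$, we conclude that
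\[
b\equiv-p^p\,Y(Y-1)^{p-1}\pmod{p^{p+1}\Z_p[[q]]}.
\]
Hence $v(\beta_i(b+p^pY^p))$ is at least $p$ for $i<N$, and at least $p+1$ for $i=N$. For $i>N$ it is at least $\sigma i$, because $b\in R$ and $\beta_i(Y^p)=0$. Since $p-sN=p\theta$, we get $v_s(p^pY^p)\ge p\theta$ and
\[
v_s(b+p^pY^p)\ge p\theta+\min\{s,\sigma-s\}.
\]
For $s=\sigma$, the bound at $i=N$ shows that $\red(b)$ and $\red(-p^pY^p)$ have the same coefficient of $X^N$. This coefficient is nonzero.
\end{proof}

\section{Binomial coefficients}

For $k\in\OO$ put
\[
\nu=\sup_{a\in\Z}v(k-a)\in[0,\infty],\qquad h=h(k)=\int_\nu^\infty p^{-\lceil x\rceil}\,dx .
\]
Thus $h=0$ exactly when $k\in\Z_p$.

\begin{lem}\label{binom}
Put $\lambda_j=v\binom kj+jh$. Then $\lambda_j\ge h$ for all $j\ge1$. If $k\notin\Z_p$ and $n=\lceil\nu\rceil$, then
\[
\lambda_j\ge\frac{\ds(\lfloor j/p^n\rfloor)}{p-1}\quad\text{for all }j\geq1,\qquad \lambda_{(p-1)p^m}=1\quad\text{for all }m\ge n .
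\]
\end{lem}

\begin{proof}
The case $k\in\Z_p$ is clear, so let $\nu<\infty$. We have
\[
v\big(k(k-1)\cdots(k-j+1)\big)=\int_0^\nu\#\{0\le a<j:v(k-a)\ge x\}\,dx,\qquad
v(j!)=\int_0^\infty\lfloor j/p^{\lceil x\rceil}\rfloor\,dx .
\]
For $0<x<\nu$, the integers $a$ with $v(k-a)\ge x$ form one residue class modulo $p^{\lceil x\rceil}$. So the first integrand is at least $\lfloor j/p^{\lceil x\rceil}\rfloor$, with equality if $p^n\mid j$. Writing $\{\cdot\}$ for the fractional part, we obtain
\[
\lambda_j\ge I(\nu),\qquad\text{where }I(y)=\int_y^\infty\{j/p^{\lceil x\rceil}\}\,dx .
\]
If $p^n\mid j$, then $\lambda_j=I(\nu)=I(n)$. For an integer $y\ge0$, Legendre's formula gives
\[
I(y)=\frac{\ds(\lfloor j/p^y\rfloor)+\{j/p^y\}}{p-1}\ \ge\ \frac1{p^y(p-1)}=\int_y^\infty p^{-\lceil x\rceil}dx .
\]
The two outer terms are affine in $y$ between consecutive integers, so $I(\nu)\ge h$. The other claims follow from $I(\nu)\ge I(n)$ and the formula for $I(n)$.
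\end{proof}

Put $r_l=\big(1-v\binom k{(p-1)l}\big)/(pl)$, so that $\theta_k=\max\{0,\sup_lr_l\}$. Let $L_k=\{l\ge1:r_l=\theta_k\}$.

\begin{lem}\label{thetalem}
\begin{enumerate}
\item[(a)] We have $\frac{p-1}ph\le\theta_k\le\frac1p$.
\item[(b)] We have $\theta_k=0$ if and only if $k$ is a non-negative integer with $\ds(k)<p-1$.
\item[(c)] If $\theta_k>0$, then $L_k$ is nonempty, so $\theta_k$ is rational. Moreover there are arbitrarily long intervals of positive integers disjoint from $L_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j=(p-1)l$ with $l\geq1$. Then $\ds(j)\ge p-1$, so
\begin{equation}\label{fact}
v(j!)=l-\frac{\ds(j)}{p-1}\le l-1 .
\end{equation}
Since $v\binom kj\ge-v(j!)$, we get $r_l\le1/p$. Next,
\begin{equation}\label{rl}
r_l=\frac{p-1}ph+\frac{1-\lambda_j}{pl}.
\end{equation}
If $h>0$, Lemma \ref{binom} gives $r_{p^m}=\frac{p-1}ph$ for $m\ge n$. This proves (a).

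By (a), $\theta_k=0$ if and only if $k\in\Z_p$ and $p\mid\binom k{(p-1)l}$ for all $l\ge1$. By Lucas' theorem this says that the digits of $k$ sum to less than $p-1$. This proves (b).

If $\theta_k>\frac{p-1}ph$, then \eqref{rl} and $\lambda_j\ge0$ show that $L_k$ is finite and nonempty. If $\theta_k=\frac{p-1}ph>0$, then $L_k=\{l:\lambda_{(p-1)l}=1\}$. By Lemma \ref{binom} this set contains $p^n$. By the same lemma, for $m\ge n$ it contains no $l$ with $(p^2-1)p^m\le(p-1)l<p^{m+2}$. This proves (c).
\end{proof}

\section{Weights with $v(w)\ge1$}

\begin{prop}\label{main}
Let $k\in\OO$, let $0<\theta<1$ with $\theta\ge\theta_k$, and let $s=(1-\theta)\sigma$. Then $F_k$ and $F_k^{-1}$ lie in $\A_s$, and
\begin{equation}\label{formula}
F_k^{-1}\equiv_s1+\sum_{l\ge1}(-1)^{l-1}p^{pl-1}\binom k{(p-1)l}Y^{pl},
\end{equation}
where every term on the right lies in $\A_s$.
\end{prop}

\begin{proof}
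Since $UE_k^*=E_k^*$, we have $VE_k^*=\frac1p\Tr(A^ke_k)$. Divide by $A^k$ and expand in the $q$-adically convergent binomial series:
\[
\frac{e_k}{F_k}=\frac1p\sum_\zeta(1+z_\zeta)^ke_k^\zeta=\frac1p\sum_{j\ge0}\binom kjP_j(e_k).
\]
As $P_0(1)=p$, this reads
\begin{equation}\label{three}
\frac{e_k}{F_k}=1+\frac{p-1}p\sum_{l\ge1}\binom k{(p-1)l}b^l+\frac1p\sum_{j\ge1}\binom kj\varepsilon_j+\frac1p\sum_{j\ge0}\binom kjP_j(e_k-1).
\end{equation}

Put $\delta=p\theta/(p-1)$. Then $\delta\ge h$ by Lemma \ref{thetalem}(a), so Lemma \ref{binom} gives $v\binom kj\ge-(j-1)\delta$ for $j\ge1$. By \eqref{concave} and \eqref{eps} we have $v_s(\varepsilon_j)\ge j\delta+1-\theta$. Hence
\[
v_s\Big(\frac1p\binom kj\varepsilon_j\Big)\ge\delta-\theta>0\qquad(j\ge1).
\]
By \eqref{concave}, \eqref{Pj} and Lemma \ref{kummer} we have $v_s(P_j(e_k-1))\ge j\delta+\frac{17}{15}$. Hence
\[
v_s\Big(\frac1p\binom kjP_j(e_k-1)\Big)\ge\frac2{15}\qquad(j\ge0).
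\]
So the last two sums in \eqref{three}, with their factors $\frac1p$, are $\equiv_s0$.

By Lemma \ref{lead}, $v_s(b^l)\ge pl\theta$ and $v_s(b^l-(-p^pY^p)^l)>pl\theta$. The hypothesis $\theta\ge\theta_k$ gives $v\binom k{(p-1)l}-1+pl\theta\ge0$. So $\frac{p-1}p\binom k{(p-1)l}b^l$ lies in $\A_s$ and is $\equiv_s$ to the $l$th term of \eqref{formula}.

Finally, $e_k$ is a unit of $\A_s$ with $e_k\equiv_s1$, by Lemma \ref{kummer}. Thus $F_k^{-1}\in\A_s$ and \eqref{formula} holds. By \eqref{unit}, $F_k\in\A_s$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for $\kappa=\kappa_k$, $k\ne0$]
Let $\rho=(1-\theta_k)\sigma$. Lemma \ref{thetalem}(a) gives $\rho\ge d_p$. Letting $\theta$ decrease to $\theta_k$ in Proposition \ref{main} gives $v(\beta_i(F_k))\ge\rho i$ for all $i$. Hence $F_k$ is $s$-overconvergent for all $s<\rho$. It remains to show that $F_k$ is not $\rho$-overconvergent.

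\smallskip\noindent\emph{Case 1: $\theta_k>0$.} Take $\theta=\theta_k$ and $s=\rho$ in \eqref{formula}. The coefficient of $Y^{pl}$ has valuation $sNl$ exactly when $l\in L_k$. So
\[
\red(F_k)^{-1}=1+\sum_{l\in L_k}c_lX^{Nl}\qquad\text{with all }c_l\ne0 .
\]
By Lemma \ref{thetalem}(c), this series is not constant and has arbitrarily long runs of zero coefficients. Suppose that $\red(F_k)$ is a polynomial, necessarily of some degree $d\ge1$. The coefficients of its inverse then satisfy a linear recurrence of order $d$. A run of $d$ zeros forces the inverse to be a polynomial too, which is impossible. So $\red(F_k)$ is not a polynomial, and $F_k$ is not $\rho$-overconvergent.

\smallskip\noindent\emph{Case 2: $\theta_k=0$.} Now $\rho=\sigma$, and $k$ is a positive integer with $\ds(k)<p-1$. In particular $(p-1)\nmid k$. Let $\mathcal K\subset\C_p((q))$ be the fraction field of the ring of $\sigma$-overconvergent series. We show that $F_k\notin\mathcal K$.

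The bound $v_{p\sigma}(\tau)\ge0$ of Lemma \ref{modeq} gives $v(\beta_i(t))-\sigma i\ge(p-1)(\sigma i-1)$. So $t$ is $\sigma$-overconvergent. For $s=\sigma$ and any supersingular $\xi$, it also follows that $\bar t=\red(t)$ is a polynomial of degree at most $p+1$.

Put $\bar b=\red(b)=\red(b_0)$. By Lemma \ref{modeq}, $\Phi$ reduces to $T(T-1)^p+\red(\gamma)$. Both $1/t$ and $b_0/t$ are roots of $\Phi$, so
\[
\bar b\,(\bar b-\bar t)^p=(1-\bar t)^p .
\]
Suppose that $\bar b\in\F(X)$. This equation makes $\bar b$ integral over $\F[X]$, hence a polynomial. Its degree is at least $N$ by Lemma \ref{lead}. Then the left side has degree at least $(p+1)N$, while the right side has degree at most $N$. So $\bar b\notin\F(X)$, for every $\xi$.

It follows that $b_0\notin\mathcal K$. Indeed, suppose $gb_0=f$ with $f$ and $g\ne0$ both $\sigma$-overconvergent. Scale so that $v_\sigma(g)=0$; then $f\in\A_\sigma$. The infimum defining $v_\sigma(g)$ is attained, so we can choose $\xi$ with $\red(g)\ne0$. Then $\bar b=\red(f)/\red(g)\in\F(X)$, a contradiction.

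Fix an isomorphism $\C\cong\C_p$. The series $E_k^*$ is a classical form of weight $k$ on $\Gamma_0(p)$ with character $\omega^{-k}\ne1$, where $\omega$ is the Teichm\"uller character (see \cite[\S1]{KR1}). So $F_k$, like $b_0$, is a rational function on $X_0(p^2)$.

The function $F_k$ is not invariant under $\Gamma_0(p)$. Otherwise $VE_k^*=E_k^*/F_k$ would be invariant in weight $k$ under $\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$. Then $E_k^*$ would be invariant under $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, hence under $\SL_2(\Z)$, contradicting $\omega^{-k}\ne1$.

Let $\mathbf j=E_4^3/\Delta$. The function field of $X_0(p)$ is $\C(\mathbf j,t)$, because $\tau$ has the $p+1$ distinct conjugates $\tau,T_\zeta$ over $\C(\mathbf j)$. The map $X_0(p^2)\to X_0(p)$ has prime degree $p$, so the function field of $X_0(p^2)$ is $\C(\mathbf j,t,F_k)$. Thus $b_0\in\C(\mathbf j,t,F_k)$. We have $t\in\mathcal K$, and also $\mathbf j=(E_4^3\Delta^{p-2}E^{-12})/(\Delta^{p-1}E^{-12})\in\mathcal K$. Since $b_0\notin\mathcal K$, we conclude that $F_k\notin\mathcal K$.
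\end{proof}

\section{The whole family, and weights with $v(w)<1$}

We use the maximum principle in the following form. If $c_j\in B_i$ for $j\ge0$, then
\begin{equation}\label{max}
\min_{w\in p\OO}v\Big(\sum_jc_jw^j\Big)=\min_j\big(v(c_j)+j\big),
\end{equation}
and both minima are attained. This follows by taking coordinates in a basis of $B_i$, since $\F$ is infinite.

\subsection*{The inequality of Theorem \ref{A}}
By Lemma \ref{thetalem}(a), Proposition \ref{main} applies to every $k\in\OO$ with $\theta=1/p$, that is, with $s=d_p$. As $k$ runs through $\OO$, the point $w=(1+p)^k-1$ runs through $p\OO$. So $v(\sum_jb_{ij}w^j)\ge d_pi$ for all $w\in p\OO$. Now \eqref{max} gives
\[
v(b_{ij})+j\ge d_pi .
\]
For $0<\mu=v(w)<1$ it follows that
\begin{equation}\label{transfer}
v(b_{ij}w^j)=\mu\big(v(b_{ij})+j\big)+(1-\mu)v(b_{ij})\ge\mu d_pi .
\end{equation}
Equality holds if and only if $v(b_{ij})=0$ and $j=d_pi$. In particular $\mathbf F(w)\in\A_{\mu d_p}$.

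\subsection*{Proof of Theorem \ref{C}}
For $l\geq1$ put $u_l=(-p)^{l-1}/((p-1)l)!$. This lies in $\Z_p$ by \eqref{fact}. The $l$th term of \eqref{formula} equals $u_lY^{pl}\prod_{0\le a<(p-1)l}(pk-pa)$. Define
\[
\mathbf G(w)=1+\sum_{l\ge1}u_lY^{pl}\prod_{0\le a<(p-1)l}(w-pa)\ \in\Z_p[[w,q]] ;
\]
the sum converges $(p,w)$-adically. We have $(1+p)^k-1\equiv pk\pmod{p^2\OO}$ and $d_pNl=(p-1)l$. So \eqref{formula} gives
\[
\mathbf F(w)^{-1}\equiv_{d_p}\mathbf G(w)\qquad\text{for all }w\in p\OO .
\]
Write $\mathbf F^{-1}-\mathbf G=\sum c_{ij}w^jE^{-i}$ with $c_{ij}\in B_i$. By \eqref{max}, $v(c_{ij})+j>d_pi$ for all $i,j$.

Now let $w=w(\kappa)$ have valuation $\mu<1$, and put $s=\mu d_p$. As in \eqref{transfer} we get $v(c_{ij}w^j)>si$. Hence $F_\kappa^{-1}\equiv_s\mathbf G(w)$. Put $x=w^{p-1}Y^p$, which lies in $\A_s$ because $(p-1)\mu=sN$. Since $v(pa/w)>0$, we obtain
\begin{equation}\label{inv}
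F_\kappa^{-1}\equiv_s1+\sum_{l\ge1}u_lx^l .
\end{equation}

Let $g\in\Z[[Z]]$ be the solution of $g=1+Zg^p$. By Lagrange inversion, the coefficient of $Z^l$ in $1/g$, for $l\ge1$, is
\[
\frac1{1-pl}\binom{pl-1}l=\frac1{1-pl}\cdot\frac{p-1}p\cdot\frac{(pl)!}{l!\,((p-1)l)!}.
\]
Wilson's theorem gives $(pl)!/l!\in(-p)^l(1+p\Z_p)$, so this coefficient is congruent to $u_l$ modulo $p$. Thus \eqref{inv} says that $F_\kappa^{-1}\equiv_s(1/g)(x)$. Multiplying by $F_\kappa\,g(x)\in\A_s$ gives $F_\kappa\equiv_sg(x)$.

Modulo $p$, the unique power series solution of $g=1+Zg^p$ is $\sum_{m\ge0}Z^{(p^m-1)/(p-1)}$. This proves the congruence in Theorem \ref{C}. We have $v(\beta_i(x^l))>si$ for $i\ne Nl$. For $i=Nl$ we have $v(\beta_i(x^l))=si$, because $\red(x^l)\ne0$. The last assertion of Theorem \ref{C} follows. \qed

\subsection*{End of the proofs of Theorems \ref{A} and \ref{B}}
Let $v(w(\kappa))<1$. By \eqref{transfer}, $v(\beta_i(F_\kappa))\ge\rho(\kappa)i$ for all $i$. By Theorem \ref{C}, equality holds for infinitely many $i$. So $F_\kappa$ is $s$-overconvergent exactly when $s<\rho(\kappa)$. Together with \S6, this proves Theorem \ref{B}.

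For $i=N\frac{p^m-1}{p-1}$, the equality $v(\beta_i(F_\kappa))=\rho(\kappa)i$ forces equality in \eqref{transfer} for some $j$. Then $j=d_pi=p^m-1$ and $v(b_{ij})=0$. This completes the proof of Theorem \ref{A}. \qed

\end{document}
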